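\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Recovery Threshold for Sparse\\ High-Dimensional Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the latent geometry of a sparse random geometric graph can be estimated from its edges. The graph has $n$ vertices, uniform on the unit sphere of $\mathbb R^d$, and edge density $p\to0$, with $d\gtrsim\log(1/p)$. Let $s=\lim np(1-p^{2/d})$. If $s\le1$, no estimator of the latent inner products is asymptotically better than zero. If $s>1$, a polynomial-time estimator is. When $np\to\infty$, the critical dimension is therefore $2np\log(1/p)$, and the optimal normalized risk tends to $1-(1-1/s)_+^2$. Earlier results concerned consistent estimation and left a logarithmic gap.

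The same estimates give $\|A-\E A\|=O(\sqrt{np}+np\tau)$ for the adjacency matrix, where $\tau$ is the connection threshold and $\log n\lesssim np\le n/\mathrm{polylog}(n)$. This proves a conjecture of Fernandez V and Zhu in that range.
\end{abstract}

\section{Introduction}

Latent space models explain the edges of a network by hidden features of its vertices. Their basic high-dimensional example is the spherical random geometric graph. One draws independent uniform points $X_1,\dots,X_n$ on $\bbS^{d-1}$ and observes only the adjacency matrix
\[
A_{ij}=\one\{\ip{X_i}{X_j}\ge\tau\}\quad(i\ne j),\qquad A_{ii}=0,
\]
where $\tau$ is chosen so that each edge has probability $p$.

Bubeck, Ding, Eldan and R\'acz \cite{BDER} asked up to which dimension this graph can be distinguished from an Erd\H os--R\'enyi graph; see \cite{DMSWX} for recent sharp results. Estimation was studied by De Castro, Lacour and Pham Ngoc \cite{DLP} for general connection functions in fixed dimension. Their key idea is that the kernel is diagonal in a basis known in advance, the spherical harmonics, so that its eigenvalues come in blocks of known sizes that can be found in the spectrum of $A$. They use it to estimate the connection function. Here we use it for a problem that they do not treat, the estimation of the latent points when the dimension grows.

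\subsection{From Eigenvalues to Latent Positions}

The points are identifiable only up to an orthogonal map, so the target is their Gram matrix. The risk of an estimator $\widehat M=\widehat M(A)$ and the optimal risk are
\[
\cR(\widehat M)=\frac{d}{n(n-1)}\sum_{i\ne j}\E\big(\widehat M_{ij}-\ip{X_i}{X_j}\big)^2,
\qquad \cR_n^\star=\inf_{\widehat M}\cR(\widehat M).
\]
The parameters $d$ and $p$ are known. The zero estimator has risk $1$. The problem is to find when one can do better, and by how much.

In fixed dimension, Araya Valdivia and De Castro \cite{AD} recovered the Gram matrix from the block of $d$ eigenvalues given by the linear harmonics. Eldan, Mikulincer and Pieters \cite{EMP} studied fixed kernels rescaled to bounded degree and related recovery to broadcasting on trees. For dense graphs with smooth kernels, Mao, Wu and Xu \cite{MWX} showed that the critical dimension has order $\sqrt n$.

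For sparse threshold graphs, Li and Schramm \cite{LS} proved, in a Gaussian version of the model, that a spectral method is consistent for $d$ up to $np/\mathrm{polylog}(n)$. Improving on Liu, Mohanty, Schramm and Yang \cite{LMSY}, Fernandez V and Zhu \cite{FZ} obtained
\begin{equation}\label{eq:FZ}
\|A-\E A\|=O\big(\sqrt{np\log n}+np\tau\big)\qquad\text{for }np\gtrsim\log n,
\end{equation}
and conjectured that the factor $\sqrt{\log n}$ can be removed. Their analysis gives consistency for $\log(1/p)\ll d\ll np\log(1/p)/\log n$. In the other direction, Mao and Zhang \cite{MZ} showed that consistency is impossible when $d\gtrsim np\log(1/p)$. To our knowledge these are the best previous bounds. They differ by a factor $\log n$, and they determine neither the threshold for nontrivial estimation nor the optimal risk.

\subsection{Main results}

We work in the sparse high-dimensional regime: for a constant $c_0>0$, as $n\to\infty$,
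\begin{equation}\label{eq:regime}
p\to0,\qquad d\ge c_0\log(1/p),\qquad np\,(1-p^{2/d})\to s\in[0,\infty].
\end{equation}
We prove that $\cR_n^\star\to1$ if $s\le1$ (Theorem~\ref{thm:lower}), and that a polynomial-time estimator has risk bounded away from $1$ if $s>1$ (Theorem~\ref{thm:upper}). The critical dimension is thus
\[
d^\star=2np\log(1/p)\quad\text{if }np\to\infty,
\qquad
d^\star=\frac{2\log n}{\log\frac{D}{D-1}}\quad\text{if }np=D>1\text{ is fixed}.
\]
When $np\to\infty$, however slowly, the two theorems match exactly (Corollary~\ref{cor:main}):
\[
\cR_n^\star\longrightarrow 1-\Big(1-\frac1s\Big)_+^2 .
\]
In particular there is no gap between what is statistically possible and what is efficiently computable. Theorem~\ref{thm:norm} removes the logarithm from \eqref{eq:FZ} for all $p\le1/\mathrm{polylog}(n)$.

The upper bound rests on the block structure used in \cite{DLP}. A high power of the centered kernel is dominated by its linear block, which is a multiple of $\ip xy$. We estimate this power by a sum over self-avoiding walks, as is done for block models in \cite{Mas,MNS2,HS}. Contracting paths into powers of the kernel is also a step of the trace method in \cite{LMSY}. The new ingredient is a bound on closed walks that loses no constant factor per edge, although the edges are dependent.

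The lower bound rests on a mean value property. Given the graph and all the other points, the conditional mean of $X_i$ is asymptotically a multiple of the sum of its neighbours. So the Bayes estimator nearly solves a linear equation, whose operator is a normalization of the Bethe Hessian of \cite{SKZ}. In bounded degree we iterate this equation on a tree, in the spirit of \cite{MNS1}, and $s=1$ is the Kesten--Stigum threshold. The limiting risk has the same form as in the rank-one spiked Wigner model with Gaussian prior \cite{LM}, but we use no result about that model.

\subsection{Outline}

Section~\ref{sec:kernel} contains the bounds on the kernel and on closed walks. Section~\ref{sec:recovery} gives the estimator and the lower bound. Section~\ref{sec:norm} treats the operator norm. Proofs are collected in Appendix~\ref{app:proofs}, and the computation of the estimator is described in Appendix~\ref{app:comp}.

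\section{Spectral Analysis of the Cap Kernel}\label{sec:kernel}

\subsection{The Parameters of the Model}

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The variable $T=\ip{X_1}{X_2}$ has density $\rho_d(t)=c_d(1-t^2)^{(d-3)/2}$, with $c_d\asymp\sqrt d$. The substitution $1-t^2=(1-u^2)(1-v^2)$ gives
\begin{equation}\label{eq:tail}
\P\{T\ge u\}\le\tfrac12(1-u^2)^{(d-1)/2},\qquad 0\le u\le1 .
\end{equation}
Set
\[
D=np,\quad \kappa=d\tau^2,\quad \lambda=\E[T\mid T\ge\tau],\quad \theta_n=\lambda\sqrt D,\quad s_n=\theta_n^2,\quad H=A-\E A .
\]
In this section we assume that
\begin{equation}\label{eq:standing}
0<\tau\le\tau_0<1\quad\text{and $\kappa$ exceeds a large constant depending on $\tau_0$.}
\end{equation}
The positive constants $c,C$ depend only on $\tau_0$, unless stated otherwise, and may change from line to line. Note that $d\ge\kappa$. If $\tau\le\tau_0$ and $p\to0$, then $d\to\infty$, and $\kappa\to\infty$ because $\sqrt d\,T$ is asymptotically normal. By \eqref{eq:tail}, the regime \eqref{eq:regime} therefore implies \eqref{eq:standing} for large $n$.

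On $[\tau,1)$ we have $(\log\rho_d)'\le-(d-3)\tau$. Hence, given $T\ge\tau$,
\begin{equation}\label{eq:overshoot}
T-\tau\ \text{ is stochastically dominated by an exponential variable of rate }(d-3)\tau .
\end{equation}
Together with $p\lambda=c_d(1-\tau^2)^{(d-1)/2}/(d-1)$ and \eqref{eq:tail}, this gives
\begin{equation}\label{eq:param}
\tau\le\lambda\le\tau(1+C/\kappa),\qquad p\asymp\kappa^{-1/2}(1-\tau^2)^{d/2},\qquad e^{-C\kappa}\le p\le e^{-\kappa/2}.
\end{equation}
Under \eqref{eq:regime} it follows that $\lambda^2\sim\tau^2\sim1-p^{2/d}$, so $s_n\to s$.

\subsection{Harmonic Analysis and Powers of the Kernel}

The classical facts in this paragraph can be found in \cite{DX}. Let $G_\ell^d$ be the Gegenbauer polynomial of degree $\ell$ for the weight $\rho_d$, normalized by $G^d_\ell(1)=1$. Let $d_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$, so that $d_1=d$. The Markov operator $\bbT$ with kernel $p^{-1}\one\{\ip xy\ge\tau\}$ acts on this space as multiplication by $\mu_\ell=\E[G^d_\ell(T)\mid T\ge\tau]$. From $(\rho_{d+2}G^{d+2}_{\ell-1})'=-d\rho_dG_\ell^d$ we get
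\begin{equation}\label{eq:eig}
\mu_\ell=\lambda\,G_{\ell-1}^{d+2}(\tau),\qquad \ell\ge1 .
\end{equation}
The kernel of $\bbT^j$ has the form $\varphi_j(\ip xy)$. For $j\ge2$ the addition formula reads
\begin{equation}\label{eq:expansion}
\varphi_j(t)=1+d\lambda^jt+\sum_{\ell\ge2}d_\ell\,\mu_\ell^j\,G^d_\ell(t),\qquad\text{and}\qquad \varphi_2(1)=\sum_{\ell\ge0}d_\ell\mu_\ell^2=1/p .
\end{equation}
The product of the entries of $H$ along a path with $j$ edges has conditional mean $p^j(\varphi_j-1)(\ip xy)$, given the positions $x,y$ of its ends.

\begin{lemma}\label{lem:powers}
Assume \eqref{eq:standing}. There are constants $c_1\in(0,1/2]$ and $C_1\ge1$ such that, with $\cE(t)=\exp(-c_1\kappa(1-t^2))$, the following hold for all $t\in[-1,1]$.
\begin{enumerate}
\item[(a)] $\varphi_2(t)\le C\sqrt\kappa\,p^{-1}\cE(t)$.
\item[(b)] For $j\ge2$, $\ \E|\varphi_j(T)-1|\le C\sqrt\kappa\,\lambda^{j-1}$ and $|\varphi_j(t)-1|\le Cp^{-1}\lambda^{j-1}(1+\sqrt d\,|t|)\,\cE(t)$.
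\item[(c)] For $j\ge3$, $\ |\varphi_j(1)-1|\le p^{-1}e^{-c_1\kappa}\lambda^{j-2}$.
\item[(d)] For $j\ge C_1\kappa$, $\ |\varphi_j(t)-1-d\lambda^jt|\le\lambda^{j-1}$. For fixed $d$ and $\tau$, $(\varphi_j(t)-1)/(d\lambda^j)\to t$ uniformly as $j\to\infty$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:powers}.

\subsection{Non-Asymptotic Bounds for Closed Walks}

Let $F$ be a connected loopless multigraph with $v\ge2$ vertices and $|F|$ edges, in which every degree is even. Edges and degrees are counted with multiplicity. Give its vertices independent uniform positions and define
\[
w(F)=n^{v}\,\Big|\E\prod_{uu'\in F}\big(\one\{\ip{X_u}{X_{u'}}\ge\tau\}-p\big)\Big| .
\]
Call a vertex \emph{plain} if it has exactly two neighbours and is joined to both with the same multiplicity. We use four parameters:
\begin{itemize}
\item $g$ is the number of adjacent pairs minus $v-1$;
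\item $h$ is the sum, over the vertices that are not plain, of their numbers of neighbours;
\item $x=\sum_u(\deg(u)/2-2)_+$;
\item $y$ is the number of vertices of degree at least $4$.
\end{itemize}
Counting neighbours gives $2g-2\le h$. We say that $F$ is \emph{long} if it contains a path with at least $C_1\kappa$ edges whose inner vertices have degree $2$. Since all degrees are even, an edge of multiplicity one is never a bridge, so a long multigraph has $g\ge1$. Finally, let
\[
\Psi(u)=\min\{\kappa\sqrt u,\ d\log(1+u)\}.
\]
This function is increasing and subadditive, and $\Psi(1)\ge\kappa\log2$.

\begin{proposition}\label{prop:walks}
Assume \eqref{eq:standing} and $D\ge1$. Let $\iota=0$; if $F$ is long, $\iota=1$ is also allowed. There are integers $x',z\ge0$ with
\[
x-h\le x'\le x,\qquad 2v-|F|-2\le z\le|F|-2y-x',
\]
such that
\[
w(F)\le n\,D^{(|F|-x')/2}\,\theta_n^{z}\,(\kappa+h)^{C(h+1)}\,p^{\iota}
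\exp\Big(-c\max\big\{\Psi(\sqrt{g-\iota}),\ \kappa(g-\iota-8x')\big\}\Big).
\]
\end{proposition}

The proof is in Appendix~\ref{app:walks}. The \emph{shape} of a walk is its class under relabelling of the vertices. The walks in $[n]=\{1,\dots,n\}$ of one shape contribute at most $w(F)$, in absolute value, to an expected sum of products of entries of $H$.

\begin{lemma}\label{lem:count}
Consider closed walks of length $2k$ that may backtrack only at times $0$ and $k$. Their multigraphs satisfy $h\le6g+4$. The number of shapes with given $g$ and $x$ is at most $(2k)^{C(g+1)}(2g+2)^x$.
\end{lemma}

This count is standard; a proof is included in Appendix~\ref{app:count}.

\section{The Recovery Threshold}\label{sec:recovery}

\subsection{Estimating the Gram Matrix}

For $k\ge2$ and $i\ne j$, let
\begin{equation}\label{eq:estimator}
Z_{ij}=\sum_{\substack{i=u_0,u_1,\dots,u_k=j\\ \text{all distinct}}}\ \prod_{a=1}^kH_{u_{a-1}u_a},
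\qquad
\widehat M=\Big(1-\frac1{s_n}\Big)^2\frac{n}{d\,(D\lambda)^k}\,Z ,
\end{equation}
with $Z_{ii}=0$.

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:regime} with $s\in(1,\infty]$. There is a constant $b=b(c_0,s)$ such that, for $k=\lceil b\kappa\rceil$,
\[
\limsup_{n\to\infty}\cR(\widehat M)\le1-(1-1/s)^2 .
\]
The same bound holds for a randomized estimator computable with $n^{O(1)}$ arithmetic operations, where the exponent depends on $c_0$ and $s$.
\end{theorem}

The risk bound is proved in Appendix~\ref{app:upper}, and the last assertion in Appendix~\ref{app:comp}.

\subsection{A Mean Value Property of the Posterior}

Let $N_i$ be the degree of vertex $i$, and let $\cF_i$ be the $\sigma$-field generated by $A$ and $(X_j)_{j\ne i}$. Define
\[
W_i=X_i-\gamma_i\sum_{j}A_{ij}X_j,\qquad \gamma_i=\frac{\lambda}{1+(N_i-1)\lambda^2}.
\]
We write $X$ and $W$ for the $n\times d$ matrices with rows $X_i$ and $W_i$.

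\begin{proposition}\label{prop:mean}
Assume \eqref{eq:regime} with $0<s<\infty$. Then
\[
\E\big|\E[W_1\mid\cF_1]\big|^2\to0
\qquad\text{and}\qquad
\E\big\|\E[WX^\top\mid A]\big\|_F^2=o(n^2/d).
\]
\end{proposition}

The proof is in Appendix~\ref{app:mean}. It uses that $D/d\to0$. The edges at a vertex constrain its position in only about $D$ directions, and the non-edges add only $O(D)$ units of information.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item[(a)] If $s\le1$, then $\cR_n^\star\to1$.
\item[(b)] If $s>1$ and $np\to\infty$, then $\liminf_n\cR_n^\star\ge1-(1-1/s)^2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Suppose that $np\to\infty$ and $d\ge c_0\log(1/p)$. If $2np\log(1/p)/d$ has a limit in $[0,\infty]$, then $np(1-p^{2/d})$ has the same limit. The two theorems, applied along subsequences, therefore give the following.

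\begin{corollary}\label{cor:main}
Assume that $p\to0$, $np\to\infty$ and $d\ge c_0\log(1/p)$. Then
\[
\cR_n^\star=1-\Big(1-\frac{d}{2np\log(1/p)}\Big)_+^2+o(1).
\]
In particular, consistent estimation is possible if and only if $d=o(np\log(1/p))$.
\end{corollary}

\begin{remark}
In bounded average degree, Theorems~\ref{thm:upper} and~\ref{thm:lower} locate the threshold exactly, critical point included. They do not give the exact risk above it. Graphs of constant density and dimensions $d=o(\log(1/p))$ lie outside \eqref{eq:regime}.
\end{remark}

\section{Extension to the Operator Norm}\label{sec:norm}

Let $f(u)=2$ for $0\le u\le1$, and $f(u)=u+1/u$ for $u\ge1$. In this section \eqref{eq:regime} is not assumed, and $d=d(n)\ge2$ is arbitrary.

\begin{theorem}\label{thm:norm}
There is a universal constant $K$ with the following property. Let $a>0$, and assume that $np\ge a\log n$ and $p\le(\log n)^{-K}$. Then, with probability tending to one,
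\[
\|A-\E A\|\le C(a)\big(\sqrt{np}+np\tau\big).
\]
If moreover $np/\log n\to\infty$ and $\tau\to0$, then, with probability tending to one,
\[
\|A-\E A\|\le(1+o(1))\sqrt{np}\;f\big(\tau\sqrt{np}\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:norm}.

\begin{remark}
Below the recovery threshold, the second bound is $(2+o(1))\sqrt{np}$, the value for an Erd\H os--R\'enyi graph. The nearly dense case $p>(\log n)^{-K}$ of the conjecture in \cite{FZ} is not covered.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{AD} E. Araya Valdivia and Y. De Castro. Latent distance estimation for random geometric graphs. \emph{NeurIPS}, 2019.
\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.
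\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 2016.
\bibitem{DX} F. Dai and Y. Xu. \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer, 2013.
\bibitem{DLP} Y. De Castro, C. Lacour and T. M. Pham Ngoc. Adaptive estimation of nonparametric geometric graphs. arXiv:1708.02107.
\bibitem{DMSWX} H. Du, C. Mao, N. Sun, Y. Wu and J. Xu. Sharp detection thresholds for random geometric graphs with polynomial average degrees. arXiv:2610.08517. See also arXiv:2607.02013.
\bibitem{EMP} R. Eldan, D. Mikulincer and H. Pieters. Community detection and percolation of information in a geometric setting. \emph{Combin. Probab. Comput.} 31, 2022.
\bibitem{FZ} M. Fernandez V and Y. Zhu. Spectral concentration and recovery in sparse high-dimensional random geometric graphs. arXiv:2607.14304.
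\bibitem{HS} S. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.
\bibitem{LM} M. Lelarge and L. Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{LS} S. Li and T. Schramm. Spectral clustering in the Gaussian mixture block model. arXiv:2305.00979.
\bibitem{LMSY} S. Liu, S. Mohanty, T. Schramm and E. Yang. Local and global expansion in random geometric graphs. \emph{STOC}, 2023.
\bibitem{MWX} C. Mao, Y. Wu and J. Xu. Random geometric graphs with smooth kernels: sharp detection threshold and a spectral conjecture. arXiv:2602.14998.
\bibitem{MZ} C. Mao and S. Zhang. Impossibility of latent inner product recovery via rate distortion. \emph{Allerton Conference}, 2024.
\bibitem{Mas} L. Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC}, 2014.
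\bibitem{MNS1} E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{MNS2} E. Mossel, J. Neeman and A. Sly. A proof of the block model threshold conjecture. \emph{Combinatorica} 38, 2018.
\bibitem{SKZ} A. Saade, F. Krzakala and L. Zdeborov\'a. Spectral clustering of graphs with the Bethe Hessian. \emph{NeurIPS}, 2014.
\bibitem{Ver} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012.
\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:powers}}\label{app:powers}

$\circ$ \emph{Two steps.} Take two points at angle $\alpha$ and project a uniform point onto their plane. Its polar angle is uniform and independent of its radius $R$, and $\P\{R>u\}=(1-u^2)_+^{(d-2)/2}$. Given $R>\tau$, the two caps cut out arcs that overlap in an angle $(2\arccos(\tau/R)-\alpha)_+$. Hence $p^2\varphi_2(\cos\alpha)=\frac1{2\pi}\int_\alpha^\pi\P\{R>\tau/\cos(u/2)\}\,du$. In other words, $\varphi_2(-1)=0$ and
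\[
\varphi_2'(t)=\frac{1}{2\pi p^2\sqrt{1-t^2}}\Big(1-\frac{2\tau^2}{1+t}\Big)_+^{(d-2)/2}.
\]
Since $1-\frac{2\tau^2}{1+t}\le(1-\tau^2)e^{-\tau^2(1-t)/2}$, \eqref{eq:param} gives
\begin{equation}\label{eq:phi2}
0\le\varphi_2'(t)\le\frac{C\sqrt\kappa}{p\sqrt{1-t^2}}\,e^{-\kappa(1-t)/8}\le\frac{C\sqrt\kappa}{p\sqrt{1-t^2}}\,e^{-\kappa(1-t^2)/16}.
\end{equation}
Put $c_1=(1-\tau_0^2)/32$. Integrating the first bound from $-1$ proves (a). Integrating the second from $0$ gives
\[
|\varphi_2(t)-\varphi_2(0)|\le C\sqrt\kappa\,p^{-1}|t|\,e^{-\kappa(1-t^2)/16}.
\]
As $\kappa\le d$, the mean of the right side under $\rho_d$ is at most $C\sqrt{\kappa/d}\,p^{-1}e^{-\kappa/16}$. Since $\E\varphi_2(T)=1$ and $\sqrt{\kappa/d}\le\lambda$, the pointwise bound in (b) follows for $j=2$.

$\circ$ \emph{More steps.} Let $U$ have density $\rho_{d+1}$, and set
\[
\bbQ\psi(t)=\E\psi(V_t),\qquad V_t=\tau t+\sqrt{(1-\tau^2)(1-t^2)}\,U .
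\]
This is the action on zonal functions of the walk on $\bbS^{d+1}$ with steps of fixed angle $\arccos\tau$. It is a contraction of $L^1(\rho_{d+2})$, and $\bbQ G^{d+2}_\ell=G^{d+2}_\ell(\tau)G^{d+2}_\ell$. The derivative of $G_\ell^d$ is proportional to $G^{d+2}_{\ell-1}$, so \eqref{eq:eig} yields $(\bbT\psi)'=\lambda\bbQ\psi'$ for polynomials $\psi$. By density this holds for absolutely continuous $\psi$. Thus
\[
\varphi_{j+1}'=\lambda\,\bbQ\varphi_j'\ge0,\qquad j\ge2 .
\]
By Cauchy--Schwarz, $1-V_t^2\ge(1-\tau^2)(1-U^2)$. Also $\E[(1-U^2)^{-1/2}e^{\kappa U^2/16}]\le C$. So \eqref{eq:phi2} gives, first for $j=3$ and then for all $j\ge3$,
\[
\sup\varphi_j'\le C\sqrt\kappa\,p^{-1}e^{-2c_1\kappa}\lambda^{j-2}.
\]
Now $|\varphi_j(t)-1|\le\E|\varphi_j(t)-\varphi_j(T)|\le(|t|+d^{-1/2})\sup\varphi_j'$. This proves (c) and the pointwise bound in (b).

Integration by parts gives $\int\varphi_j'\rho_{d+2}=d\,\E[T\varphi_j(T)]=d\lambda^j$. Using \eqref{eq:tail},
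\[
\E|\varphi_j(T)-1|\le2\E|\varphi_j(T)-\varphi_j(0)|=2\int_{-1}^1\varphi_j'(u)\,\P\{T\ge|u|\}\,du\le\frac{C}{\sqrt d}\,d\lambda^j\le C\sqrt\kappa\,\lambda^{j-1}.
\]
This completes (b).

$\circ$ \emph{Many steps.} Laplace's formula $G_\ell^{d+2}(\tau)=\E(\tau+\mathrm i\sqrt{1-\tau^2}\,U)^\ell$ and \eqref{eq:eig} show that $|\mu_\ell|\le\lambda\beta$ for $\ell\ge2$, where $\beta^2=\tau^2+(1-\tau^2)/(d+1)$. We have $\beta\le1-c$ and $\beta\le2\lambda$. The series over $\ell\ge2$ in \eqref{eq:expansion} is therefore bounded by
\[
(\lambda\beta)^{j-2}/p\le2\lambda^{j-1}(1-c)^{j-3}e^{C\kappa},
\]
which proves (d). \qed

\subsection{Proof of Proposition~\ref{prop:walks}}\label{app:walks}

$\circ$ \emph{Removing petals.} A \emph{petal} based at $u$ is a closed path $u,u_1,\dots,u_{j-1},u$, with $j\ge2$, whose inner vertices have degree $2$. Integrating out these vertices removes the petal and produces the factor $n^{j-1}p^j|\varphi_j(1)-1|$, which does not depend on $X_u$. By \eqref{eq:expansion} and Lemma~\ref{lem:powers}(c,d), this factor is at most
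\begin{equation}\label{eq:petal}
D^{j/2}\theta_n^{j-2}\times
\begin{cases}1&\text{if }j=2,\\ e^{-c_1\kappa}&\text{if }j\ge3,\\ C\kappa p&\text{if }j\ge C_1\kappa.\end{cases}
\end{equation}
The removal lowers $g$ by one if $j\ge3$ and leaves it unchanged otherwise. Remove petals until none is left. Let $P$ be their number, and call what remains the \emph{core}. Let $g',x'$ be the values of $g,x$ for the core.

The core is connected and has even degrees. Its vertices of degree at least $4$ are called \emph{nodes}. Let $v_2$ be their number, and let $v_1$ be the number of its vertices of degree $2$. If the core is a single vertex, then $v_1=v_2=g'=x'=0$. In all cases it has $v_1+2v_2+x'$ edges. Define
\[
z=v_1+\sum_{\text{petals}}(j-2)=|F|-2P-2v_2-x' .
\]
A vertex of degree at least $4$ in $F$ is a node or the base of a removed petal, so $y\le P+v_2$. Counting edges and vertices gives $P+v_2+x'\le|F|-v+1$. These two facts give the bounds on $z$.

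A removal lowers $x$, by one, only if the base has degree at least $6$. The petal uses up an adjacent pair of multiplicity at most $2$ at this base, so the base is not plain in $F$. Hence $x-h\le x'\le x$.

$\circ$ \emph{Contracting chains.} A one-vertex core contributes the factor $n$, and we go directly to the last step. Otherwise each vertex of degree $2$ lies inside a \emph{chain}, a path with $j\ge2$ edges that joins two distinct nodes and whose inner vertices have degree $2$. A \emph{link} is either a chain or a \emph{direct link}, meaning an adjacent pair of nodes. There are $v_2-1+g'$ links. Attach to each link $e$ the function
\[
f_e=\frac{|\varphi_j-1|}{\lambda^{j-1}}\quad\text{(chain with $j$ edges)},\qquad
f_e=\frac{|\one_{[\tau,1]}-p|^{\nu}}{p}\quad\text{(direct link of multiplicity $\nu$)},
\]
evaluated at the inner product $t_e$ of its ends. Integrating out the inner vertices of the chains gives
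\begin{equation}\label{eq:core}
w(\text{core})\le nD^{v_2-1}(D\lambda)^{v_1}\,p^{g'}\,\E\prod_ef_e(t_e).
\end{equation}
For a direct link, $f_e\le\min\{1/p,\varphi_1+1\}$; its mean is at most $2$, and at most $1$ if $\nu\ge2$. Chains are covered by Lemma~\ref{lem:powers}(b). The ends of a chain, or of a direct link with $\nu=1$, are not plain in $F$. So at most $h$ links have mean larger than $1$.

Suppose that $\iota=1$. The long path lies in one petal or in one chain. In the first case we use the third line of \eqref{eq:petal} for that petal. In the second case we bound the function of that chain by $C\sqrt\kappa(1+\sqrt d\,|t_e|)$, using Lemma~\ref{lem:powers}(d), and delete the chain from the set of links. It is not a bridge, so the nodes stay connected.

Let $g''=g'-1$ if a chain was deleted and $g''=g'$ otherwise. Let $a$ be the number of petals with $j\ge3$, not counting one for which the third line was used. Then $a+g''=g-\iota$.

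$\circ$ \emph{Ordering the nodes.} List the nodes so that each one after the first has a link to an earlier one. Whenever some unlisted node has two direct links to listed nodes, choose such a node next. For each node $u$ after the first, we bound the product of $f_e$ over its links to earlier nodes.

\begin{itemize}
\item If two of these links are direct, with other ends $u'\ne u''$, their product has integral in $X_u$ at most $\varphi_2(t)+3\le C\kappa p^{-1}\cE(t)$, where $t=\ip{X_{u'}}{X_{u''}}$. Write this product as $C\kappa p^{-1}\cE(t)\,\pi_u(X_u)$.
\item Otherwise choose one link, the direct one if there is one. Write its function as $\pi_u(X_u)$ times $\max\{1,\text{its mean}\}$.
\item Bound each remaining direct link by $1/p$, and each remaining chain by $Cp^{-1}(1+\sqrt d\,|t_e|)\cE(t_e)$.
\end{itemize}

Given the earlier points, $\pi_u$ is a sub-probability density on the sphere with $\|\pi_u\|_{L^2}\le e^{C\kappa}$. Exactly $g''$ factors $1/p$ have appeared. Therefore
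\begin{equation}\label{eq:sequential}
p^{g''}\E\prod_ef_e\le\kappa^{C(h+1)}\,\E\Big[\prod_u\pi_u(X_u)\prod_{i=1}^m\cE(t_i)\prod_{i=1}^{m'}(1+\sqrt d\,|t_i'|)\Big].
\end{equation}
Here the product on the left includes the deleted chain, if any. We have $m,m'\le g$, and each $t_i,t_i'$ is the inner product of two distinct nodes. Assign each of these factors to the later of its two nodes. Let $m_u$ be the number of factors $\cE$ assigned to $u$, and let $N$ be the number of nodes with $m_u\ge1$. We claim that
\begin{equation}\label{eq:manyfactors}
g''\le m^2\qquad\text{and}\qquad g''\le12N+8x' .
\end{equation}

Let $\alpha_u$ be the number of direct links from $u$ to earlier nodes. By construction $g''=m+\sum_u(\alpha_u-2)_+$, and at most $m$ nodes have $\alpha_u\ge2$. From the moment $u$ has two listed direct neighbours, every node listed up to and including $u$ has $\alpha\ge2$. Thus $\alpha_u-2\le m-1$, which gives the first inequality. Next, $\alpha_u\le\deg(u)$ and $\sum_{\text{nodes}}(\deg(u)-4)=2x'$ give $g''\le3m+2x'$. The factors $\cE$ assigned to $u$ correspond to distinct links at $u$, so $m_u\le\deg(u)$ and $m\le4N+2x'$. This gives the second inequality.

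$\circ$ \emph{Integrating the nodes.} Let $\pi$ be a sub-probability density with $\|\pi\|_{L^2}\le e^{C\kappa}$, and let $t$ be the inner product with a fixed unit vector. By Cauchy--Schwarz and \eqref{eq:tail},
\[
\pi\{|t|\ge u\}\le e^{C\kappa}(1-u^2)^{(d-1)/4}.
\]
For $q\ge1$ this gives $\int(1+\sqrt d\,|t|)^q\,\pi\le(C(\kappa+q))^{q/2}$. Splitting according to whether $1-t^2>\varepsilon$, it also gives
\[
\int\cE(t)^q\,\pi\le e^{-c_1\kappa q\varepsilon}+e^{C\kappa}\varepsilon^{(d-1)/4}\le2e^{-c\Psi(q)},
\]
on choosing $\varepsilon=\varepsilon_0/\sqrt q$ with a small constant $\varepsilon_0$ and recalling that $\kappa\le d$.

Integrate the nodes in \eqref{eq:sequential} from last to first. At each node apply Cauchy--Schwarz between the two kinds of factors, and H\"older's inequality within each kind. The resulting bounds do not depend on the earlier points, and a node with no assigned factor contributes at most $1$. So \eqref{eq:sequential} is at most
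\[
(\kappa+h)^{C(h+1)}\exp\Big(-c\sum_u\Psi(m_u)\Big).
\]

$\circ$ \emph{Conclusion.} Combining this with \eqref{eq:petal}, \eqref{eq:core} and $D\ge1$, we obtain
\[
w(F)\le nD^{(|F|-x')/2}\theta_n^z(\kappa+h)^{C(h+1)}p^\iota e^{-c\Delta},
\qquad \Delta=a\kappa+\sum_u\Psi(m_u).
\]
By subadditivity and \eqref{eq:manyfactors}, $\Delta\ge\Psi(a+m)\ge\Psi(\sqrt{g-\iota})$. Also $\Delta\ge\kappa(a+N\log2)\ge c\kappa(g-\iota-8x')$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

Mark the vertices visited at times $0$ and $k$. An unmarked vertex with at most two neighbours is plain, since the walk does not backtrack there. In particular the underlying simple graph has at most two leaves. Writing $\delta(u)$ for the number of neighbours of $u$, we get $\sum_u(\delta(u)-2)_+\le2g$. Hence at most $2g$ vertices have $\delta\ge3$, their values of $\delta$ sum to at most $6g$, and $\max\delta\le2g+2$. This gives $h\le6g+4$.

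The marked simple graph is a subdivision of a multigraph with at most $2g+2$ vertices and $3g+1$ edges, so it can be chosen in $(2k)^{C(g+1)}$ ways. The walk is then determined by its steps at times $0$ and $k$ and by its steps out of vertices with $\delta\ge3$. There are at most $4g+x+2$ such steps, each with at most $2g+2$ choices. Since $g\le2k$, the bound follows. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Put $r=D\lambda$ and $\chi=1/s_n$. For large $n$ we have $\chi\le\chi_0<1$, $D>1$ and $\kappa\le2\log n$. Since $\E[H_{uu'}X_{u'}\mid X_u]=p\lambda X_u$,
\begin{equation}\label{eq:first}
\sum_{i\ne j}\E\big[Z_{ij}\ip{X_i}{X_j}\big]=n(n-1)\cdots(n-k)\,(p\lambda)^k=(1+o(1))\,nr^k .
\end{equation}

Next, $\E\|Z\|_F^2\le\sum w(F)$, where the sum is over the shapes of ordered pairs of self-avoiding walks of length $k$ with the same start and end. We claim that
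\begin{equation}\label{eq:second}
\sum w(F)\le\big((1-\chi)^{-2}+o(1)\big)\,d\,r^{2k}.
\end{equation}
All these shapes have $x=0$, and $D^k\theta_n^z\le r^{2k}\chi^y$. By Proposition~\ref{prop:walks} and Lemma~\ref{lem:count}, those with a given $g$ and with $y\ge y_0$ contribute at most
\begin{equation}\label{eq:class}
nr^{2k}\,k^{C(g+1)}\,\chi^{y_0}\,p^\iota e^{-c\kappa(g-\iota)},
\end{equation}
where $\iota=1$ is allowed for the long ones. We have $np\chi=\lambda^{-2}\le d$, and $y\ge1$ whenever $g\ge2$.

Choose a constant $g_0\ge2$ such that $e^{-c\kappa g_0/2}\le p^2$. Then choose $b\ge1$ so large that $\chi_0^{k/2-1}\le p^2$ and $(k-2)/(6g_0+5)\ge C_1\kappa+1$. There are three classes of shapes.

\begin{itemize}
\item Those with $g>g_0$ contribute $o(np\chi r^{2k})$, by \eqref{eq:class} with $\iota=0$ and $y_0=1$.
\item Those with $g\le g_0$ and $y\ge k/2$ also contribute $o(np\chi r^{2k})$.
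\item Let $g\le g_0$ and $y<k/2$. Then $2k-2y>k$ vertices have degree $2$. At most two of them are leaves. The others form a single cycle, or at most $h$ paths whose ends are attached to vertices that are not plain. So $F$ is long. By \eqref{eq:class} with $\iota=1$, the shapes in this class with $g\ge2$ contribute $o(np\chi r^{2k})$.
\end{itemize}

It remains to consider long shapes with $g=1$. The two walks then share their first $a$ and last $a'$ edges, and between these they form a cycle of length $j=2(k-a-a')\ge C_1\kappa$. By Lemma~\ref{lem:powers}(d) and $d\lambda\to\infty$,
\[
w(F)\le D^{a+a'}D^j(\varphi_j(1)-1)\le(1+o(1))\,d\,r^{2k}\chi^{a+a'},
\]
uniformly in $a,a'$. Summing over $a,a'\ge0$ proves \eqref{eq:second}.

Expanding the square in the risk and using $\E T^2=1/d$, \eqref{eq:first} and \eqref{eq:second}, we get $\cR(\widehat M)\le1-2(1-\chi)^2+(1-\chi)^2+o(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:mean}}\label{app:mean}

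We use two standard facts on independent uniform unit vectors \cite[Theorems 5.39 and 5.58]{Ver}. First, the Gram matrix of $o(d)$ such vectors in $\mathbb R^d$ tends to the identity in operator norm, in probability. Second,
\begin{equation}\label{eq:Xnorm}
\P\{\|X\|^2>C(1+n/d)\}\le2e^{-(n+d)}.
\end{equation}
When $0<s<\infty$ we have $d\sim\kappa D/s$, so $D=o(d)$ and $d=o(n)$. Hence, for any random $n\times d$ matrix $Y$ with $\|Y\|_F\le n^{O(1)}$,
\begin{equation}\label{eq:YX}
\E\|YX^\top\|_F^2\le C\,\frac nd\,\E\|Y\|_F^2+o(1).
\end{equation}

Let $S$ be the set of neighbours of vertex $1$, and write $N=N_1$ and $\gamma=\gamma_1$. The set $S$ is independent of $X_1$, and $N$ is binomial, so $N/d\to0$ in probability. Given $(S,X_1)$, the other points are independent. Those in $S$ are uniform on the cap of $X_1$, and the rest are uniform on its complement. Let $\mathcal V$ be the span of $(X_j)_{j\in S}$. We treat the components of $W_1$ in $\mathcal V$ and $\mathcal V^\perp$ separately.

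$\circ$ \emph{The component in $\mathcal V$.} Work conditionally on $(S,X_1)$, with $N\ge1$. For $j\in S$ write $X_j=t_jX_1+\omega_jU_j$, where $\omega_j=(1-t_j^2)^{1/2}$. The $t_j$ and $U_j$ are all independent, and $U_j$ is uniform on the unit sphere of $X_1^\perp$. Put $\delta_j=t_j-\lambda$. By \eqref{eq:overshoot}, $\E\delta_j^2\le C/d$ and $\E t_j^4\le C\lambda^4$. The definition of $\gamma$ gives
\[
\ip{W_1}{X_j}=\big(1-\gamma(N-1)\lambda\big)\delta_j-\gamma t_j\sum_{l\in S\setminus\{j\}}\delta_l-\gamma\omega_j\sum_{l\in S\setminus\{j\}}\omega_l\ip{U_j}{U_l}.
\]
The terms in each sum are centered and uncorrelated, and $\gamma(N-1)\lambda\le1$ and $\gamma^2(N-1)\le1$. So the conditional mean of $\sum_{j\in S}\ip{W_1}{X_j}^2$ is at most $CN/d$.

With probability tending to one, $\max_{j\in S}t_j\le(1+\tau_0)/2$, by \eqref{eq:overshoot} and $d\tau\ge\sqrt d$. The Gram matrix of $(X_j)_{j\in S}$ dominates that of $(\omega_jU_j)_{j\in S}$, so its least eigenvalue is at least $c$ with probability tending to one. Thus the projection of $W_1$ on $\mathcal V$ tends to zero in probability. Moreover,
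\begin{equation}\label{eq:fourth}
\E\Big[\Big|\sum_{j\in S}X_j\Big|^4\ \Big|\ S\Big]\le C(N^4\lambda^4+N^2).
\end{equation}
Hence $\E|W_1|^4\le C$, and the projection tends to zero in $L^2$. So does its conditional expectation given $\cF_1$.

$\circ$ \emph{The component in $\mathcal V^\perp$.} It equals the component of $X_1$. Let $\mu_+$ be the law of $X_1$ given $S$ and $(X_j)_{j\in S}$, and let $\mu$ be its law given $\cF_1$. The mean relative entropy $\E\,\mathrm{KL}(\mu\|\mu_+)$ is the conditional mutual information between $X_1$ and the positions of its non-neighbours. Comparing these positions with independent uniform points gives
\[
\E\,\mathrm{KL}(\mu\|\mu_+)\le n\log\frac1{1-p}\le2D .
\]
The law $\mu_+$ is uniform on an intersection of caps centered in $\mathcal V$. It is therefore invariant under the rotations of $\mathcal V^\perp$. If $N\le d/2$, this implies $\int e^{\ip\xi x}d\mu_+(x)\le e^{|\xi|^2/d}$ for $\xi\in\mathcal V^\perp$. The Donsker--Varadhan inequality, optimized over $\xi$, then shows that the component of $\E[X_1\mid\cF_1]$ in $\mathcal V^\perp$ has squared norm at most $4\,\mathrm{KL}(\mu\|\mu_+)/d$. Its expected squared norm is thus at most $8D/d+\P\{N>d/2\}=o(1)$. Since $\mathcal V$ is $\cF_1$-measurable, the first assertion follows.

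$\circ$ \emph{The matrix bound.} Let $Y$ have rows $Y_i=\E[W_i\mid\cF_i]$. For $j\ne i$ we have $\E[\ip{W_i}{X_j}\mid A]=\E[\ip{Y_i}{X_j}\mid A]$. By Jensen's inequality and \eqref{eq:YX}, the off-diagonal entries contribute $o(n^2/d)$. The diagonal contributes at most $n\E|W_1|^2=O(n)=o(n^2/d)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\Gamma=XX^\top$ and $M=\E[\Gamma\mid A]$. Since $M$ is the optimal estimator,
\begin{equation}\label{eq:bayes}
1-\cR_n^\star=\frac d{n(n-1)}\sum_{i\ne j}\E M_{ij}^2\le\frac{d}{n(n-1)}\,\E\|M\|_F^2 .
\end{equation}
There is nothing to prove when $s=\infty$. Passing to subsequences, it is enough to treat three cases.

\medskip
$\circ$ \emph{Case 1: $s=0$.} Let $Y_1=\E[X_1\mid\cF_1]$. The mutual information between $X_1$ and $\cF_1$ is at most the entropy of the first row of $A$, hence at most $CD\kappa$. As in Appendix~\ref{app:mean}, the Donsker--Varadhan inequality gives $\E|Y_1|^2\le CD\kappa/d$. By symmetry, Jensen's inequality and \eqref{eq:Xnorm},
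\[
1-\cR_n^\star\le\frac d{n-1}\,\E\big[|Y_1|^2\|X\|^2\big]\le C\Big(p\kappa+\frac{D\kappa}d\Big)+o(1)\le C(p\kappa+s_n)+o(1)\to0 .
\]

\medskip
$\circ$ \emph{Case 2: $0<s\le1$ and $D$ is bounded.} Consider a connected graph on $v$ given vertices that contains a cycle, of length $j$ say. Keeping a spanning subgraph with only that cycle, we see from Lemma~\ref{lem:powers}(c) that it is present with probability at most
\begin{equation}\label{eq:cycles}
p^v\varphi_j(1)=o(p^{v-1}).
\end{equation}

Fix integers $L$ and $K$. Call a vertex \emph{good} if its ball of radius $L$ in the observed graph induces a tree, and its ball of radius $2L$ has at most $K$ vertices. By \eqref{eq:cycles} and Markov's inequality, a vertex fails to be good with probability at most $C_L/K+o(1)$, where $C_L$ does not depend on $K$ or $n$. For $1\le j\le L$ define
\[
\Xi_i^{(j)}=\sum(X_{u_j}-\lambda X_{u_{j-1}}),
\]
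where the sum is over the paths $i=u_0,u_1,\dots,u_j$ of the observed graph.

Let $i$ be good and root its ball at $i$. For $u\ne i$ write $\xi_u=X_u-\lambda X_{\mathrm{parent}(u)}$. Put $\widetilde W_u=(1+(N_u-1)\lambda^2)W_u$. For $u\ne i$ of depth less than $L$, direct expansion gives
\[
\widetilde W_i=(1-\lambda^2)X_i-\lambda\sum_{u'\text{ child of }i}\xi_{u'},
\qquad
\widetilde W_u=\xi_u-\lambda\sum_{u'\text{ child of }u}\xi_{u'} .
\]
These identities telescope:
\begin{equation}\label{eq:telescope}
\sum_{\mathrm{depth}(u)<j}\lambda^{\mathrm{depth}(u)}\,\widetilde W_u=(1-\lambda^2)X_i-\lambda^j\,\Xi_i^{(j)},\qquad1\le j\le L .
\end{equation}
Set $Y_i=\frac1{L(1-\lambda^2)}\sum_{j=1}^L\lambda^j\Xi_i^{(j)}$ if $i$ is good, and $Y_i=X_i$ otherwise. Averaging \eqref{eq:telescope} over $j$ gives $X=Y+RW$, where $R$ is an $n\times n$ matrix that depends only on $A$. Its entries are at most $CK$ in absolute value, and each row or column has at most $K$ nonzero entries. So $\|R\|\le CK^2$. By Proposition~\ref{prop:mean}, Jensen's inequality and \eqref{eq:YX},
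\begin{equation}\label{eq:MY}
\frac d{n^2}\,\E\|M\|_F^2\le C\,\E|Y_1|^2+o(1).
\end{equation}

Expand $\E\ip{\Xi_1^{(j)}}{\Xi_1^{(j')}}$ as a sum over pairs of paths. By \eqref{eq:cycles}, the pairs whose union contains a cycle contribute $o(1)$. If two distinct paths have a tree as their union, one of them ends at a vertex $u'$ that is not on the other. Such a pair contributes zero, because $\E[A_{uu'}(X_{u'}-\lambda X_u)\mid X_u]=0$. The pairs of equal paths contribute at most $D^j(1-\lambda^2)$. Hence
\[
\E|Y_1|^2\le\frac{\sum_{j=1}^Ls_n^j}{L^2(1-\lambda^2)}+\frac{C_L}K+o(1)\le\frac CL+\frac{C_L}K+o(1).
\]
Let $n$, then $K$, then $L$ tend to infinity. By \eqref{eq:bayes} and \eqref{eq:MY}, $\cR_n^\star\to1$.

\medskip
$\circ$ \emph{Case 3: $0<s<\infty$ and $D\to\infty$.} Put $\theta=\sqrt s$, $\zeta=\theta+1/\theta$ and $\bar H=H/\sqrt D$. We first show that
\begin{equation}\label{eq:eigeneq}
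\E\|(\zeta I-\bar H)M\|_F^2=o(n^2/d).
\end{equation}
Let $W'=X-\zeta^{-1}\bar HX$. Then
\[
W_1-W_1'=\big(\zeta^{-1}-\gamma_1\sqrt D\big)\frac1{\sqrt D}\sum_jA_{1j}X_j-\frac p{\zeta\sqrt D}\sum_{j\ne1}X_j .
\]
The variable $\gamma_1\sqrt D$ is bounded and tends to $1/\zeta$ in probability. By \eqref{eq:fourth}, the first term therefore tends to zero in $L^2$. The second has expected squared norm at most $p$. So Proposition~\ref{prop:mean} and \eqref{eq:YX} give $\E\|\E[W'X^\top\mid A]\|_F^2=o(n^2/d)$, which is \eqref{eq:eigeneq}.

Let $U_{-1}=0$, $U_0=1$ and $U_{i+1}(u)=uU_i(u)-U_{i-1}(u)$ be the monic Chebyshev polynomials. Let $\mathfrak m$ be the linear functional on polynomials with $\mathfrak m(U_i)=\theta^i$ for $i\ge0$.

\begin{lemma}\label{lem:moments}
In Case 3, every fixed real polynomial $Q$ satisfies
\[
\frac d{n^2}\,\E\|X^\top Q(\bar H)X\|_F^2\to\mathfrak m(Q)^2 .
\]
\end{lemma}

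This lemma is proved in Appendix~\ref{app:moments}. The product formula for Chebyshev polynomials gives $\mathfrak m(U_aU_{a'})=\sum_{i=0}^{\min(a,a')}\theta^{a+a'-2i}$. It follows that the polynomials $V_i=U_i-\theta U_{i-1}$ satisfy $\mathfrak m(V_iV_{i'})=\one\{i=i'\}$. Also $V_i(\zeta)=\theta^{-i}$. For a fixed $L$, set
\[
q_L=\Big(\sum_{i=0}^Ls^{-i}\Big)^{-1},\qquad Q=q_L\sum_{i=0}^L\theta^{-i}V_i .
\]
Then $Q(\zeta)=1$ and $\mathfrak m(Q^2)=q_L$.

Given $\eta>0$, choose $\varepsilon>0$ such that $(1+\eta)Q^2\ge1$ on $[\zeta-\varepsilon,\zeta+\varepsilon]$. Let $\Pi$ be the spectral projection of $\bar H$ for this interval. It depends only on $A$, and $0\preceq\Pi\preceq(1+\eta)Q(\bar H)^2$. As $M$ is symmetric,
\[
\|M-\Pi M\Pi\|_F\le2\|(I-\Pi)M\|_F\le\frac2\varepsilon\,\|(\zeta I-\bar H)M\|_F .
\]
By Jensen's inequality and the monotonicity of the Frobenius norm on positive semidefinite matrices,
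\[
\E\|\Pi M\Pi\|_F^2\le\E\|\Pi\Gamma\Pi\|_F^2=\E\|X^\top\Pi X\|_F^2\le(1+\eta)^2\,\E\|X^\top Q(\bar H)^2X\|_F^2 .
\]
So \eqref{eq:eigeneq} and Lemma~\ref{lem:moments} give $\limsup_n\frac d{n^2}\E\|M\|_F^2\le(1+\eta)^2q_L^2$. Let $\eta\to0$ and $L\to\infty$. Since $q_L\to(1-1/s)_+$, \eqref{eq:bayes} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

Let $b_{j,i}$ be the number of nonnegative paths from $0$ to $i$ with $j$ steps $\pm1$. The recurrence for $U_i$ gives $u^j=\sum_ib_{j,i}U_i(u)$. By bilinearity, it suffices to show that for fixed $j,j'\ge0$,
\begin{equation}\label{eq:moments}
\frac d{n^2D^{(j+j')/2}}\,\E\tr(H^j\Gamma H^{j'}\Gamma)\to\Big(\sum_ib_{j,i}\theta^i\Big)\Big(\sum_ib_{j',i}\theta^i\Big).
\end{equation}
The trace is a sum over pairs of walks $u_0,\dots,u_j$ and $u'_0,\dots,u'_{j'}$. Each pair is weighted by its entries of $H$ and by $\ip{X_{u_j}}{X_{u'_0}}\ip{X_{u'_{j'}}}{X_{u_0}}$. There are finitely many shapes.

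Fix a shape. Join $u_j$ to $u_0'$, and $u'_{j'}$ to $u_0$, by two paths with $J$ edges and new inner vertices. A path is closed if its two ends coincide. The resulting multigraph $F_J$ is connected, has even degrees, and is long for large $J$. Its parameters $g$, $h$ and $|F_J|-v$ do not depend on $J\ge3$. By Lemma~\ref{lem:powers}(d), the contribution of the shape to the expected trace is at most, in absolute value,
\[
\lim_{J\to\infty}\frac{n^2\,w(F_J)}{d^2(D\lambda)^{2J}},
\]
where the limit is taken with $n$ fixed.

Suppose that $g\ge2$, and apply Proposition~\ref{prop:walks} with $\iota=1$. Here $|z-2J|$ is bounded, and $\theta_n$ is bounded away from $0$ and $\infty$. So the contribution is at most
\[
\frac{n^2}{d}\,D^{(j+j')/2}\cdot\frac Dd\,\kappa^{O(1)}e^{-c\kappa},
\]
which is negligible in \eqref{eq:moments}.

If $g=1$, both added paths lie on the only cycle, since they are not bridges. Thus $g=1$ exactly when the two walks are vertex-disjoint and each spans a tree. Suppose that the first tree has $e$ edges, of which $i$ lie on the path from $u_0$ to $u_j$. These have odd multiplicity, and the others have even multiplicity, so $j\ge2e-i$. For fixed $\nu$ we have $\E[H_{12}^\nu T]\sim p\lambda$ if $\nu$ is odd, and $\E H_{12}^\nu\sim p$ if $\nu\ge2$ is even. Integrating out the leaves one at a time gives
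\[
\E\Big[X_{u_0}X_{u_j}^\top\prod_aH_{u_{a-1}u_a}\Big]=(1+o(1))\,p^e\lambda^i\,\frac{I_d}d .
\]
The same holds for the second walk, with $e'$ and $i'$. The shape therefore contributes
\[
(1+o(1))\,D^{e-(i+j)/2}\theta^i\cdot D^{e'-(i'+j')/2}\theta^{i'}
\]
to the left side of \eqref{eq:moments}. This tends to zero unless $j=2e-i$ and $j'=2e'-i'$. In that case each walk crosses the edges between its ends once and all its other edges twice. Recording the distance from the starting vertex puts such shapes in bijection with nonnegative paths. There are $b_{j,i}b_{j',i'}$ of them, which proves \eqref{eq:moments}. \qed

\subsection{Proof of Theorem~\ref{thm:norm}}\label{app:norm}

Each degree is binomial. So with probability tending to one the maximum degree is at most $C(a)D$, and it is at most $(1+o(1))D$ if $D/\log n\to\infty$. The same bounds hold for $\sigma^2=\max_i\sum_jH_{ij}^2$. In particular $\|H\|\le C(a)D$, which proves the first assertion when $\tau$ exceeds any given constant. We may therefore assume that $\tau\le\tau_1$, where $\tau_1\le1/2$ is chosen below. Then \eqref{eq:standing} holds with $\tau_0=1/2$.

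Let $B$ be the nonbacktracking matrix of $H$, indexed by $[n]^2$:
\[
B_{(i,j),(i',j')}=H_{i'j'}\one\{j=i'\}\one\{i\ne j'\}.
\]
Write $\varrho(B)$ for its spectral radius. Benaych-Georges, Bordenave and Knowles \cite[Theorem 2.2]{BBK} proved that every Hermitian matrix $H$ satisfies
\begin{equation}\label{eq:BBK}
\|H\|\le\sigma f\big(\varrho(B)/\sigma\big)+7\max_{i,j}|H_{ij}| .
\end{equation}
The right side is nondecreasing in $\sigma$ and in $\varrho(B)$.

Put $r=\max\{\sqrt D,D\lambda\}$ and $k=\lceil b\log n\rceil$, for a constant $b\ge1$. Note that $\kappa\le2k$. Expanding $\|B^k\|_F^2$ gives closed walks as in Lemma~\ref{lem:count}, each with at most $n$ choices for the first coordinate of the row index. In Proposition~\ref{prop:walks} we have $D^{(2k-x')/2}\theta_n^z\le r^{2k-x'}$ and $x\le x'+6g+4$. Hence
\[
\E\|B^k\|_F^2\le n^2r^{2k}(2k+1)^2\max_{0\le g,x'\le2k}\Lambda(g,x'),
\]
where
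\[
\Lambda(g,x')=k^{C(g+1)}\Big(\frac{2g+2}r\Big)^{x'}\exp\Big(-c\max\{\Psi(\sqrt g),\kappa(g-8x')\}\Big).
\]
We claim that this maximum is at most $n^{o(1)}$.

Suppose first that $p>n^{-1/2}$. Then $r\ge n^{1/4}$, and $\kappa\ge cK\log\log n$ by \eqref{eq:param}. Write $g\le(g-8x')_++8x'$. If $K$ is a large enough universal constant, then for large $n$ the factor $k^{C(g-8x')_+}$ is absorbed by the exponential, and $k^{8Cx'}(2g+2)^{x'}\le r^{x'}$. So $\Lambda\le k^C$.

Suppose now that $p\le n^{-1/2}$, so that $k\le Cb\kappa$. For $3\le g\le2k$ we have $g\log k\le Ck\log g$. Since $d=\kappa/\tau^2$,
\[
\log\Lambda\le\kappa\Big(Cb\log g-c\min\Big\{g^{1/4},\frac{\log g}{2\tau^2}\Big\}\Big).
\]
There are $g_1=g_1(b)\ge3$ and $\tau_1=\tau_1(b)>0$ such that this is negative for $g>g_1$ and $\tau\le\tau_1$. For $g\le g_1$ we have $2g+2\le r$ when $n$ is large, so $\Lambda\le k^{C(g_1+1)}$. This proves the claim.

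Since $\varrho(B)^{2k}\le\|B^k\|_F^2$, Markov's inequality gives $\P\{\varrho(B)>e^{2/b}r\}\le n^{-2+o(1)}$. Taking $b=1$ and using \eqref{eq:BBK} and $\lambda\sim\tau$ proves the first assertion. If $\tau\to0$, every fixed $b$ is allowed. Then $\varrho(B)\le(1+o(1))r$ with probability tending to one, and \eqref{eq:BBK} gives the second assertion. \qed

\section{Computational Considerations}\label{app:comp}

We compute an approximation of \eqref{eq:estimator} by color coding \cite{AYZ}, as in \cite{HS}. Color the vertices independently and uniformly with $k+1$ colors. A given self-avoiding walk of length $k$ receives distinct colors with probability
\[
\varpi=\frac{(k+1)!}{(k+1)^{k+1}}\ge e^{-(k+1)}.
\]
Let $Z'$ be $\varpi^{-1}$ times the sum defining $Z$, restricted to such walks. Dynamic programming over the two ends and the set of colors used computes $Z'$ in $O(k2^kn^3)$ operations.

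We have $\E[Z'\mid X]=Z$. The colors are independent of $X$, so expanding the square over pairs of walks gives
\[
\E\|Z'\|_F^2\le\varpi^{-2}\sum w(F),
\]
with the same sum as in \eqref{eq:second}. Let $\bar Z$ be the average of $Z'$ over $\lceil e^{3(k+1)}\rceil$ independent colorings. Then
\[
\E\|\bar Z-Z\|_F^2\le e^{-(k+1)}\sum w(F)=o\big(d\,(D\lambda)^{2k}\big).
\]
Replacing $Z$ by $\bar Z$ in \eqref{eq:estimator} thus changes the risk by $o(1)$. Since $k\le2b\log n+1$, the total number of operations is polynomial in $n$. This completes the proof of Theorem~\ref{thm:upper}. \qed

\end{document}
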